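\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\adj}{adj}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=(\alph*)}

\title{Classification and Genericity of\\ Nowhere Locally Metric-Minimising Surfaces}
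\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which smooth surfaces in Euclidean space are nowhere locally metric-minimising, and how common they are. Kohlmeier showed that they are dense among the strictly saddle discs in $\R^4$. We prove that they contain an open dense set whose complement has infinite codimension, and that the same holds among elliptic surfaces in $\R^d$ for every $d\ge4$. Without any non-degeneracy assumption, every smooth embedded saddle disc in $\R^d$, $d\geq4$, is a $C^1$-limit of nowhere locally metric-minimising saddle discs. The classification shows that a smooth surface is somewhere locally metric-minimising exactly when an open piece of it is ruled, is strictly saddle in a three-dimensional subspace, or solves an elliptic equation in divergence form. Finally, we construct a smooth saddle graph in $\R^3$ that fails to be locally metric-minimising on a set of almost full measure.
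\end{abstract}

\section{Introduction}

A disc is metric-minimising if its intrinsic metric cannot be shortened while its boundary stays fixed. This notion is due to Anton Petrunin \cite{Pet}, and ruled and harmonic discs are the basic examples. Petrunin and Stephan Stadler \cite{PS} showed that such discs inherit the $\mathrm{CAT}(0)$ property from the ambient space. Alexander Lytchak and Sophia Wagner \cite{LW} treated other upper curvature bounds.

Smooth metric-minimising surfaces are saddle. In the other direction, smooth strictly saddle surfaces in $\R^3$ are locally metric-minimising \cite[Proposition 1.2]{PS}. Petrunin and Stadler expected this to fail in $\R^4$, and Stefan Kohlmeier \cite{Koh} recently proved that it does. His main theorem says that the nowhere locally metric-minimising maps are $C^\infty$-dense among the strictly saddle embeddings of a closed disc into $\R^4$. He also introduced a \emph{twist form}, following a suggestion of Petrunin, and showed that it vanishes wherever such a surface is locally metric-minimising. In this paper we strengthen density to genericity, pass to all dimensions $d\geq 4$, and remove the strictness assumption at the price of a weaker topology.

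Let $\D$ be a closed disc with interior $D$. Strictly saddle surfaces do not exist in $\R^d$ for $d\ge5$, so we work with a larger class. A smooth immersion $s:\D\to\R^d$ is \emph{elliptic} if $Ls=0$ for some operator
\begin{equation}\label{eq:L}
 L=a^{ij}\partial_i\partial_j+b^k\partial_k
\end{equation}
with smooth coefficients and $(a^{ij})$ symmetric and positive definite on $\D$. Elliptic surfaces are saddle. They include all minimal surfaces and all strictly saddle surfaces in $\R^4$. Writing $(a_{ij})$ for the inverse matrix, set
\begin{equation}\label{eq:twist}
 \beta:=a_{ik}(b^k-\partial_ja^{jk})\,dx^i,\qquad \Theta_L:=d\beta .
\end{equation}
This extends Kohlmeier's twist form. We also write $\B$ for the map that sends a normal vector $\nu$ to the scalar second fundamental form $II^\nu$.

Section \ref{sec:prelim} collects the definitions. In Section \ref{sec:inf} we show that the twist is the only obstruction for elliptic surfaces, both locally and globally.

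\begin{theorem}\label{thm:criterion}
Let $s:\D\to\R^d$ be an elliptic embedding whose image lies in no affine $3$-space. Then $\Theta:=\Theta_L$ does not depend on the choice of $L$. The map $s$ is locally metric-minimising at $p\in D$ if and only if $\Theta$ vanishes near $p$. It is metric-minimising on $\D$ if and only if $\Theta\equiv0$.
\end{theorem}

We then classify arbitrary smooth immersions. Let $\M(s)$ be the set of points at which $s$ is locally metric-minimising.

\begin{theorem}\label{thm:classification}
Let $\Omega\subset\R^2$ be open and $s:\Omega\to\R^d$ a smooth immersion. Let $\mathcal R$ be the union of all open discs on which $s$ is
\begin{enumerate}
\item ruled, or
\item a strictly saddle surface in an affine $3$-space, or
\item elliptic with $\rank\B=2$ and $\Theta=0$.
\end{enumerate}
Then $\mathcal R\subset\M(s)\subset\overline{\mathcal R}$. In particular, $s$ is nowhere locally metric-minimising if and only if $\mathcal R=\emptyset$.
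\end{theorem}

Our main result is proved in Section \ref{sec:density}.

\begin{theorem}\label{thm:density}
Let $d\geq4$. The space of elliptic embeddings $\D\to\R^d$, with the $C^\infty$-topology, contains a set $\G$ of nowhere locally metric-minimising maps with the following properties.
\begin{enumerate}
\item $\G$ is open and dense, and its complement has infinite codimension in the following sense. Let $m\geq 0$, and let $s_t$, $t\in[0,1]^m$, be embeddings with $L_ts_t=0$, where $s_t$ and the operators $L_t$ of the form \eqref{eq:L} depend smoothly on $t$. Then this family is a limit in $C^\infty(\D\times[0,1]^m)$ of such families lying entirely in $\G$.
\item Every smooth saddle embedding $\D\to\R^d$ is a $C^1$-limit of elements of $\G$.
\item Every smooth saddle embedding $\D\to\R^4$ with $\rank\B\equiv2$ is a $C^\infty$-limit of strictly saddle elements of $\G$.
\end{enumerate}
\end{theorem}

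The strictly saddle embeddings into $\R^4$ form an open set of elliptic embeddings, so each of (a) and (c) contains Kohlmeier's theorem. Part (b) allows flat pieces and degenerate points of any kind. We do not know whether (b) holds in the $C^\infty$-topology.

Theorem \ref{thm:density} has no analogue for $d=3$. Strictness nevertheless cannot be dropped from the result of Petrunin and Stadler, as we show in Section \ref{sec:three}.

\begin{theorem}\label{thm:three}
For every smooth saddle immersion into $\R^3$, the set $\M(s)$ is open and dense. However, for every compact nowhere dense set $E\subset(-1,1)$ there is a smooth saddle graph over $(-1,1)^2$ that is not locally metric-minimising at any point of $(-1,1)\times E$.
\end{theorem}

Several ingredients come from earlier work. The energy argument in Lemma \ref{lem:energy} is that of \cite{PS}. The elliptic case of Proposition \ref{prop:shorten} is Kohlmeier's, and we repeat its proof in order to add the parabolic case. Elliptic surfaces were studied by Dajczer and Florit \cite{DF}. The condition $\Theta=0$ is the elliptic version of the classical Koenigs condition for conjugate nets; see \cite{BS,DV}. The main new tool is Proposition \ref{prop:approx}, which approximates any saddle surface by elliptic ones. It uses an equation that is well behaved where the gradient is large, a theme familiar from \cite{IS}, although no result of that paper is needed.

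\section{Saddle and Metric-Minimising Surfaces}\label{sec:prelim}

Immersions are smooth, up to the boundary if the domain is $\D$. For a Lipschitz map $f$ we write $(g_f)_{ij}=\langle\partial_if,\partial_jf\rangle$. For an immersion $s$ we put $g=g_s$ and denote its Levi-Civita connection by $\nabla$. The second fundamental form is then $II=\nabla^2s$, and $\B(\nu)=II^\nu=\langle II,\nu\rangle$. Contractions are written $A:S=A^{ij}S_{ij}$. The two lemmas of this section are proved in the appendix.

\subsection{Saddle Surfaces}

\begin{definition}
An immersion is \emph{saddle} if no form $II^\nu$ is definite. It is \emph{strictly saddle} if $II^\nu$ is indefinite for every normal vector $\nu\neq0$. It is \emph{ruled} if locally there is a smooth unit vector field whose integral curves are mapped to straight segments.
\end{definition}

For immersions this agrees with the definition of saddle surfaces by hyperplane sections \cite[Proposition 2.4]{Koh}. A saddle immersion has $\rank\B\le2$. Where $\rank\B=2$, the symmetric tensors $A$ with $A:II=0$ form a line bundle $\mathcal A$, and the image of $\B$ is the annihilator of $\mathcal A$. An indefinite $A$ annihilates a definite form. Hence for a saddle immersion $\mathcal A$ has a positive semidefinite generator with $\trace_gA=1$. In $\R^4$, being strictly saddle means exactly that $\rank\B=2$ and this generator is definite. This is a $C^2$-open condition on $\D$.

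Splitting $Ls$ into its normal and tangential parts shows that $Ls=0$ is equivalent to
\begin{equation}\label{eq:split}
 a^{ij}II_{ij}=0,\qquad b^k=-a^{ij}\Gamma^k_{ij}.
\end{equation}
So $s$ is elliptic if and only if $A:II=0$ for a smooth positive definite $A$. Where $\rank\B=2$, the operator $L$ is unique up to a positive factor.

\begin{lemma}\label{lem:lowrank}
Let $s$ be an immersion of an open disc $U$.
\begin{enumerate}
\item If $\B=0$, then $s(U)$ lies in a plane.
\item Let $\rank\B\equiv1$ and write $II=h\otimes\nu$ with a unit normal field $\nu$. If $h$ is everywhere non-degenerate, then $s(U)$ lies in an affine $3$-space. If $h$ is everywhere degenerate, then $s$ is ruled.
\end{enumerate}
\end{lemma}

\subsection{Metric-Minimising Surfaces}

\begin{definition}
Let $s:\D\to\R^d$ be a smooth embedding. A \emph{competitor} is a continuous map $f:\D\to\R^d$ with $f=s$ on $\partial\D$ and $\ell(f\circ\gamma)\le\ell(s\circ\gamma)$ for all Lipschitz curves $\gamma$, where $\ell$ denotes length. The map $s$ is \emph{metric-minimising} if equality holds for all competitors and all curves. An immersion is \emph{locally metric-minimising} at $p$ if its restriction to some closed disc centred at $p$ is a metric-minimising embedding.
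\end{definition}

Put $\E(Y)_{ij}=\frac12(\langle\partial_is,\partial_jY\rangle+\langle\partial_js,\partial_iY\rangle)$, so that
\begin{equation}\label{eq:expand}
 g_{s+tY}-g_s=2t\,\E(Y)+t^2g_Y .
\end{equation}
Part (b) of the next lemma is known in much greater generality; see \cite[Section 4.1]{LW}.

\begin{lemma}\label{lem:competitor}
Let $s:\D\to\R^d$ be a smooth embedding.
\begin{enumerate}
\item A map $f$ with $f=s$ on $\partial\D$ is a competitor if and only if it is Lipschitz and $g_f\le g_s$ almost everywhere.
\item $s$ is metric-minimising if and only if it is its own only competitor.
\item If $s$ is metric-minimising, then it is saddle, and it is metric-minimising on every smaller disc. In particular, $\M(s)$ is open for every immersion $s$.
\item If $s+Y$ is a competitor for $s$ and $\Psi\in GL_d(\R)$, then $\Psi s+t\Psi^{-\top}Y$ is a competitor for $\Psi s$ for all small $t>0$.
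\end{enumerate}
\end{lemma}

\section{Infinitesimal Deformations}\label{sec:inf}

\subsection{The Twist Form}

Write $\Theta_L=\theta_L\,dx\wedge dy$. Three properties follow directly from \eqref{eq:twist}.
\begin{itemize}
\item Multiplying $L$ by a positive function $\lambda$ replaces $\beta$ by $\beta-d\log\lambda$, and so preserves $\Theta_L$.
\item Adding $a^{kj}\gamma_j$ to $b^k$ adds $d\gamma$ to $\Theta_L$.
\item If $\beta=d\log\rho$, then $\rho L=\partial_i(\rho a^{ij}\partial_j\,\cdot\,)$.
\end{itemize}
If $Ls=0$, then by \eqref{eq:split} the one-form $-A^{-1}\operatorname{div}_gA$ of \cite{Koh}, for $A=(a^{ij})$, equals $\beta-d\log\sqrt{\det g}$. Thus the two twist forms agree.

\begin{lemma}\label{lem:energy}
If $s:\D\to\R^d$ is an embedding with $Ls=0$ and $\Theta_L\equiv0$, then $s$ is metric-minimising.
\end{lemma}
\begin{proof}
Write $\beta=d\log\rho$ and set $W(f)=\int_\D\rho\,a^{ij}(g_f)_{ij}\,dx\,dy$. Let $s+Y$ be a competitor. Since $\partial_i(\rho a^{ij}\partial_js)=0$, integration by parts gives $W(s+Y)=W(s)+W(Y)$. Lemma \ref{lem:competitor}(a) gives $W(s+Y)\le W(s)$. Hence $Y=0$.
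\end{proof}

\subsection{Shortening Deformations}

\begin{proposition}\label{prop:shorten}
Let $\rank\B=2$ on an open set $U$, and let $A$ generate $\mathcal A$ there. Assume that
\begin{enumerate}
\item $A$ is positive definite and $\Theta$ has no zero, or
\item $A=\xi\otimes\xi$ for a unit vector field $\xi$, and $\nabla_\xi\xi$ has no zero.
\end{enumerate}
Then $s$ is nowhere locally metric-minimising in $U$.
\end{proposition}
\begin{proof}
We first solve the equation $A^{ij}\nabla_i\omega_j=f$ for a one-form $\omega$, by applying to $f$ a linear differential operator of order at most one.

\emph{Case (a).} Let $L=A:\nabla^2$, $X^i=A^{ij}\omega_j$ and $P_i=\partial_i+\beta_i$. By \eqref{eq:twist} and \eqref{eq:split}, we have $A^{ij}\nabla_i\omega_j=P_1X^1+P_2X^2$. Since $P_1P_2-P_2P_1=\theta_L$, we may take $X^1=P_2(f/\theta_L)$ and $X^2=-P_1(f/\theta_L)$.

\emph{Case (b).} Write $\nabla_\xi\xi=\mu\eta$ with $(\xi,\eta)$ orthonormal. Then $A^{ij}\nabla_i\omega_j=\xi(\omega(\xi))-\mu\,\omega(\eta)$. We may take $\omega(\xi)=0$ and $\omega(\eta)=-f/\mu$.

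Now fix a closed disc in $U$ and a smooth function $\varphi\geq0$, $\varphi\not\equiv0$, supported in its interior. Let $\omega$ be the solution for $f=-\varphi^6\trace_gA$. The form $S=\sym\nabla\omega+\varphi^6g$ satisfies $A:S=0$. Hence $S=II^\nu$ for a unique normal field $\nu\perp\ker\B$. For $Y=Ds(\omega^\sharp)+\nu$ the Gauss formula gives
\[
 \E(Y)=\sym\nabla\omega-II^\nu=-\varphi^6g .
\]
The field $Y$ is obtained from $\varphi^6$ by a linear differential operator of order at most two. Therefore $|DY|\le C\varphi^3$, and \eqref{eq:expand} yields $g_{s+tY}-g\le(-2t+C't^2)\varphi^6g$. For small $t>0$, the map $s+tY$ is a competitor different from $s$.
\end{proof}

\subsection{The Classification}

\begin{lemma}\label{lem:dense}
If the image of an elliptic immersion of $\D$ lies in no affine $3$-space, then $\rank\B=2$ on an open dense set.
\end{lemma}
\begin{proof}
The set is open because $\rank\B\leq2$. If it is not dense, then $\B$ has constant rank $0$ or $1$ on some open disc $U$. A non-zero form annihilated by a definite tensor is indefinite, so Lemma \ref{lem:lowrank} shows that $s(U)$ lies in an affine $3$-space. For any affine function $l$ vanishing on this space, $l\circ s$ solves $L(l\circ s)=0$ and vanishes on $U$. By unique continuation for elliptic equations with smooth coefficients \cite{Aro}, it vanishes on $\D$. This contradicts the hypothesis.
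\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
On the dense set of Lemma \ref{lem:dense}, any two choices of $L$ are proportional. Their twist forms therefore agree everywhere. Both ``if'' statements follow from Lemma \ref{lem:energy}. Conversely, Proposition \ref{prop:shorten}(a) shows that $\Theta$ vanishes at every point of $\M(s)$ where $\rank\B=2$. As $\M(s)$ is open, $\Theta$ vanishes on all of $\M(s)$. If $s$ is metric-minimising on $\D$, then $\M(s)=D$ by Lemma \ref{lem:competitor}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
\emph{Step 1: $\mathcal R\subset\M(s)$.} In case (a), take a small disc inside a flow box of the ruling. Each of its points lies on an arc that has both ends on the boundary and is mapped to a segment. A competitor fixes the ends and lengthens no subarc, so it agrees with $s$ along the arc.

In case (b), take a disc on which $s$ is metric-minimising within the $3$-space \cite[Proposition 1.2]{PS}. Let $\pi$ be the orthogonal projection onto that space. If $f$ is a competitor, so is $\pi f$, and hence $\pi f=s$. Then $g_f=g_s+g_{f-s}$ forces $f=s$.

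Case (c) is Lemma \ref{lem:energy}.

\emph{Step 2: $\M(s)\subset\overline{\mathcal R}$.} Let $U\subset\M(s)$ be a non-empty open set. We have to show that $U$ meets $\mathcal R$, and may shrink $U$ freely. The map $s$ is saddle on $U$, and we may assume that $U$ is a disc on which $\rank\B$ is constant.

If the rank is $0$, then $s$ is ruled. If it is $1$, we may assume that $h$ is everywhere indefinite or everywhere degenerate, and Lemma \ref{lem:lowrank} gives (b) or (a). If it is $2$, we may assume that the semidefinite generator $A$ is everywhere definite or everywhere of the form $\xi\otimes\xi$. In the first case, Proposition \ref{prop:shorten}(a) gives $\Theta=0$. In the second case, Proposition \ref{prop:shorten}(b) gives $\nabla_\xi\xi=0$. Since also $II(\xi,\xi)=0$, the map $s$ is then ruled.
\end{proof}

\section{The Density Theorem}\label{sec:density}

In this section $\D$ is the unit disc.

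\subsection{Elliptic Surfaces}

The operator $L$ need not depend continuously on $s$ near points where $\rank\B<2$. We therefore begin by clearing denominators in $\Theta$.

For an immersion $s$, let $G$ be the Gram matrix of $(II_{11},II_{12},II_{22})$. Define $\hat a$ and $\hat b$ by
\[
 (\hat a^{11},2\hat a^{12},\hat a^{22})^\top=\adj(G)\,(1,0,1)^\top,\qquad \hat b^k=-\hat a^{ij}\Gamma^k_{ij},
\]
where $\adj$ denotes the adjugate. Let $\zeta$ be the one-form with components $\adj(\hat a)_{ik}(\hat b^k-\partial_j\hat a^{jk})$, and define a function $P_s$ by
\[
 P_s\,dx\wedge dy=(\det\hat a)\,d\zeta-d(\det\hat a)\wedge\zeta .
\]
The map $s\mapsto P_s$ is continuous for the $C^\infty$-topologies, and $P_s$ is analytic wherever $s$ is.

Suppose that $Ls=0$. Then $w=(a^{11},2a^{12},a^{22})^\top$ lies in $\ker G$, and $\rank G=\rank\B$. Hence $\adj G=c\,ww^\top$, where $c>0$ if $\rank\B=2$ and $c=0$ otherwise. So $(\hat a,\hat b)=\lambda(a,b)$ with $\lambda=c\,(a^{11}+a^{22})$, and
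\begin{equation}\label{eq:P}
 P_s=\lambda^4(\det a)^2\,\theta_L .
\end{equation}
Indeed, where $\lambda>0$ the form $\zeta/\det\hat a$ is the form $\beta$ of $\lambda L$, and where $\lambda=0$ both sides vanish. We define
\[
 \G:=\{\text{elliptic embeddings } s:\D\to\R^d \text{ such that } P_s \text{ has no zero of infinite order in }\D\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:density}(a)]
\emph{Step 1: $\G$ is open and consists of nowhere locally metric-minimising maps.} Let $s\in\G$. By compactness there is an $N$ such that the $N$-jet of $P_s$ vanishes nowhere on $\D$. This persists under small perturbations of $s$. Moreover, the set $\{P_s\ne0\}$ is dense. By \eqref{eq:P} and Proposition \ref{prop:shorten}, it is disjoint from the open set $\M(s)$. Hence $\M(s)=\emptyset$.

It remains to prove the statement on families, since density is the case $m=0$. Put $I=[0,1]^m$. All perturbations below can be taken arbitrarily small in $C^\infty$, jointly in the point and in $t$.

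\emph{Step 2: The operators.} Approximate the coefficients of $L_t$ by polynomials, and let $\theta_t$ be the resulting twist. For a polynomial $q(x,y)$ of degree at most $m$, put
\begin{equation}\label{eq:gamma}
 \gamma=\Big(\int_0^xq(x',y)\,dx'\Big)dy .
\end{equation}
Adding $a^{kj}\gamma_j$ to $b^k$ gives operators $\tilde L_t$ with polynomial coefficients and twist $\theta_t+q$. If $\theta_t+q\equiv0$, then $-q$ is the Taylor polynomial of degree $m$ of $\theta_t$ at the origin. These Taylor polynomials form a smooth image of $I$ in a space of dimension $\binom{m+2}2>m$, hence a null set. We can therefore choose a small $q$ with $\theta_t+q\not\equiv0$ for every $t$.

\emph{Step 3: The boundary values.} Let $n=m+4$. Choose distinct points $z_0,\dots,z_n\in\partial\D$ and smooth functions $\varphi_i$ on $\partial\D$ with $\varphi_i(z_j)=\delta_{ij}$. For $c_1,\dots,c_n\in\R^d$ put $h_t=s_t|_{\partial\D}+\sum_{i=1}^n\varphi_ic_i$. Consider the $d\times n$ matrix with columns
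\[
 h_t(z_i)-h_t(z_0)=s_t(z_i)-s_t(z_0)+c_i .
\]
The matrices of rank at most $3$ form a finite union of submanifolds of codimension at least $(d-3)(n-3)>m$. So for almost every $(c_i)$ our matrix has rank at least $4$ for all $t$. Fix a small such choice. Then no curve $h_t$ lies in an affine $3$-space.

\emph{Step 4: The new family.} Let $\tilde s_t$ solve $\tilde L_t\tilde s_t=0$ with boundary values $h_t$. We have $\tilde L_t(\tilde s_t-s_t)=(L_t-\tilde L_t)s_t$. The maximum principle and the Schauder estimates, applied to this equation and to its $t$-derivatives, show that $\tilde s_t$ is a smooth family close to $s_t$. In particular, it consists of elliptic embeddings.

Since $\tilde L_t$ has analytic coefficients, $\tilde s_t$ and $\theta_t+q$ are analytic in $D$. By Step 2, Step 3 and Lemma \ref{lem:dense}, both $\rank\B=2$ and $\Theta\neq0$ hold on an open dense set. Finally, replace $\tilde s_t(p)$ by $\tilde s_t(rp)$ with $r<1$ close to $1$. The corresponding function $P$ is analytic on a disc larger than $\D$, and by \eqref{eq:P} it is not identically zero. Hence it has no zero of infinite order.
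\end{proof}

\begin{remark}
Among the strictly saddle embeddings into $\R^4$, the set $\G$ is exactly the interior of the set of nowhere locally metric-minimising maps. Indeed, here $\lambda>0$, so for $s\notin\G$ the function $\theta_L$ vanishes to infinite order at some $p\in\D$. Cutting off $-\theta_L$ near $p$ gives $C^\infty$-small functions $q$ with $\theta_L+q=0$ near $p$. Modify $L$ by \eqref{eq:gamma} and solve the Dirichlet problem. By Lemma \ref{lem:energy}, the resulting approximations of $s$ are locally metric-minimising at the interior points near $p$.
\end{remark}

\subsection{Arbitrary Saddle Surfaces}

Embeddings form a $C^1$-open set. So Theorem \ref{thm:density}(b) follows from part (a) and the next proposition.

\begin{proposition}\label{prop:approx}
Every smooth saddle immersion $s:\D\to\R^d$ is a $C^1$-limit of elliptic immersions with the same boundary values.
\end{proposition}

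The map $s$ almost solves an elliptic equation, but its ellipticity degenerates as the error tends to zero. To control the gradient of the correction, we switch to the Laplacian wherever that gradient becomes large.

\begin{proof}
Norms and the Laplacian $\Delta$ refer to $g=g_s$, and $|\nabla v|$ is the Hilbert--Schmidt norm. Put $A_1=\frac12g^{-1}$ and $H=A_1:II$. Let $K\ge1$ bound $|s|$, $|H|$, $|\nabla H|$ and the absolute value of the Gauss curvature. Here $H$ is differentiated as an $\R^d$-valued function. Let $\varrho$ be the distance to $\partial\D$, and choose $r_0,C_0>0$ such that $\varrho$ is smooth with $|\Delta\varrho|\le C_0$ on $\{\varrho\le r_0\}$. Given $\delta\in(0,1)$, set
\[
 \kappa=\frac{\delta^2}{16K},\qquad C_1=K+2C_0+1,\qquad r=\min\Big\{r_0,\frac{\delta}{C_1}\Big\},\qquad \eps=\frac{\min\{\kappa,3\delta r\}}{K^2}.
\]
Note that $2K\eps\le\delta/8$.

\emph{Step 1: The equation.} At each point, the image of $\B$ is a linear subspace that misses the open convex cone of positive definite forms. By separation, it is annihilated by a positive semidefinite tensor of trace $1$. Mix this tensor with a small amount of $A_1$, extend it to a neighbourhood, and use a partition of unity. This gives a smooth positive definite $A_0$ with
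\[
 \trace_gA_0=1,\qquad |A_0:II|\le\eps .
\]
Choose a smooth function $\chi=\chi(|v|^2,|\nabla v|^2)$ with values in $[0,1]$ such that
\[
 \chi=0\ \text{ if } |\nabla v|\le\delta\text{ or }|v|\ge2\kappa,\qquad
 \chi=1\ \text{ if } |\nabla v|\ge2\delta\text{ and }|v|\le\kappa .
\]
Put $A=A[v]=(1-\chi)A_0+\chi A_1$. Then $A\geq\frac\chi2g^{-1}$ and $|A:II|\le\eps+K\chi$. For $\sigma\in[0,1]$ consider the problem
\begin{equation}\label{eq:quasi}
 A[v]:\nabla^2v=-\sigma\,A[v]:II\quad\text{in }\D,\qquad v=0\quad\text{on }\partial\D,
\end{equation}
for $v:\D\to\R^d$. In Steps 2--4, $v$ is a smooth solution.

\emph{Step 2: $|v|\le\eps K^2$.} Suppose that $|v|+\eps|s|^2$ attains its maximum at a point where $v\neq0$. This is an interior point, and there $|\nabla|v||\le2K\eps\leq\delta/2$. We have
\[
 A:\nabla^2|v|=\frac{A:(g_v-d|v|\otimes d|v|)}{|v|}+\Big\langle\frac v{|v|},A:\nabla^2v\Big\rangle .
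\]
The form $g_v-d|v|\otimes d|v|$ is positive semidefinite. If $\chi>0$, then its trace is at least $\delta^2/2$, and $|v|<2\kappa$. So in all cases the first term is at least $\chi\delta^2/(8\kappa)=2K\chi$. The second term is at least $-(\eps+K\chi)$. Moreover,
\[
 A:\nabla^2|s|^2=2+2\langle s,A:II\rangle\ge2-2K(\eps+K\chi).
\]
Altogether,
\[
 A:\nabla^2\big(|v|+\eps|s|^2\big)\ge(1-2K\eps)(\eps+K\chi)>0,
\]
which is impossible at an interior maximum. So the maximum is attained where $v=0$, and the bound follows. In particular $|v|\le\kappa$, and therefore
\begin{equation}\label{eq:large}
 \Delta v=-2\sigma H\qquad\text{wherever }|\nabla v|\ge2\delta .
\end{equation}

\emph{Step 3: $|\nabla v|\le4\delta$ on $\partial\D$.} On the collar $\{\varrho\le r\}$ let $\psi=4\delta\varrho-C_1\varrho^2$. Then
\[
 |\nabla\psi|\ge2\delta,\qquad \Delta\psi\le-2C_1+4C_0<-2K .
\]
On $\{\varrho=r\}$ we have $\psi\ge3\delta r\ge|v|$. Let $e\in\R^d$ be a unit vector. At an interior maximum of $\langle v,e\rangle-\psi$ we would have $|\nabla v|\geq2\delta$, and \eqref{eq:large} would give $\Delta(\langle v,e\rangle-\psi)>0$. Hence $\langle v,e\rangle\le\psi$ on the collar for every $e$, so $|v|\le4\delta\varrho$ there. The tangential derivative of $v$ vanishes on $\partial\D$, and the claim follows.

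\emph{Step 4: $|\nabla v|\le5\delta$ on $\D$.} Let $w=|\nabla v|^2+\frac{5K}\delta|v|^2$. On the open set $\{|\nabla v|>2\delta\}$, Bochner's formula and \eqref{eq:large} give
\begin{align*}
 \tfrac12\Delta|\nabla v|^2&\ge-2K|\nabla v|-K|\nabla v|^2\ge-\tfrac{2K}{\delta}|\nabla v|^2,\\
 \tfrac12\Delta|v|^2&\ge|\nabla v|^2-2K\kappa\ge\tfrac12|\nabla v|^2 .
\end{align*}
So $\Delta w>0$ on this set. By Step 3, $w$ attains its maximum at a point where $|\nabla v|\le4\delta$. Hence $w\le16\delta^2+5K\kappa^2/\delta\le17\delta^2$.

\emph{Step 5: Existence.} We use the global H\"older estimate for the gradient in two variables \cite[Section 13.2]{GT}. It states that if $u\in C^2(\D)$ vanishes on $\partial\D$ and solves $a^{ij}\partial_i\partial_ju=f$, then $\|u\|_{C^{1,\alpha}}\le C$. Here $\alpha\in(0,1)$ and $C$ depend only on the ellipticity bounds and on bounds for $\sup|f|$ and $\|u\|_{C^1}$. For fixed $\delta$, the tensors $A[v]$ are uniformly elliptic, independently of $v$. Applying the estimate to each component of $v$, and using Steps 2 and 4, we obtain $\|v\|_{C^{1,\alpha}}\le C$ for all smooth solutions of \eqref{eq:quasi}, uniformly in $\sigma$.

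For $v\in C^{1,\alpha}(\D,\R^d)$, let $\mathcal Tv\in C^{2,\alpha}$ be the solution of the linear problem
\[
 A[v]:\nabla^2(\mathcal Tv)=-A[v]:II,\qquad \mathcal Tv|_{\partial\D}=0 .
\]
By Schauder theory \cite[Chapter 6]{GT}, $\mathcal T$ is a continuous compact self-map of $C^{1,\alpha}(\D,\R^d)$. Every solution of $v=\sigma\mathcal Tv$ solves \eqref{eq:quasi}, and is smooth on $\D$ by iterated Schauder estimates. These solutions therefore form a bounded set. By the Leray--Schauder theorem \cite[Theorem 11.3]{GT}, $\mathcal T$ has a fixed point $v$.

Since $\nabla^2s=II$, the map $s+v$ solves $A[v]:\nabla^2(s+v)=0$, which is an equation of the form \eqref{eq:L}. We have $|v|\le\kappa$ and $|\nabla v|\le5\delta$. So for small $\delta$ the map $s+v$ is an elliptic immersion, and it converges to $s$ in $C^1$ as $\delta\to0$.
\end{proof}

\subsection{Saddle Surfaces of Rank Two}

\begin{proof}[Proof of Theorem \ref{thm:density}(c)]
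By part (a) and the openness of the strict saddle condition, it suffices to find a smooth $Y$ such that $s_t=s+tY$ is strictly saddle for small $t>0$. For small $t$ the map $s_t$ still has $\rank\B\equiv2$. Let $A_t$ be the generator of its annihilator with $\trace_gA_t=1$, where $g=g_s$. We need $\det A_t>0$, and we know that $\det A_0\ge0$. By compactness, it is enough to arrange that $\partial_t\det A_t>0$ at $t=0$ on the set $Z=\{\det A_0=0\}$.

At a point of $Z$ write $A_0=\xi\otimes\xi$, with $(\xi,\eta)$ orthonormal. Computing determinants in this frame, the derivative in question is $\dot A:(\eta^\flat\otimes\eta^\flat)$, where $\dot A=\partial_tA_t|_{t=0}$. The form $g-|A_0|^{-2}A_0^\flat$ is annihilated by $A_0$, so it equals $II^N$ for a smooth normal field $N$. On $Z$ we have $II^N=\eta^\flat\otimes\eta^\flat$, and in particular $N\neq0$.

We have $A_t:\nabla^2s_t=c_t^k\partial_ks_t$ with $c_0^k=0$. Differentiating at $t=0$ and pairing with $N$ gives
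\[
 \dot A:(\eta^\flat\otimes\eta^\flat)=-\langle\nabla^2Y(\xi,\xi),N\rangle\quad\text{on }Z .
\]
Take $Y=-e^{\lambda\phi}N$ with $\phi=|s|^2/2$. Since $II(\xi,\xi)=0$, we have $\nabla^2\phi(\xi,\xi)=1$. The right-hand side is therefore at least
\[
 e^{\lambda\phi}\Big(\big(\lambda+\lambda^2(\xi\phi)^2\big)|N|^2-C\lambda|\xi\phi|-C\Big)\geq e^{\lambda\phi}\big(\lambda|N|^2-C'\big),
\]
with $C,C'$ independent of $\lambda>0$. This is positive on $Z$ for large $\lambda$.
\end{proof}

\section{Saddle Surfaces in Dimension Three}\label{sec:three}

Petrunin and Stadler observed that a saddle disc in $\R^3$ need not be globally metric-minimising \cite[Section 10]{PS}. We borrow from them the idea of turning a central triangle. To obtain a local failure we need an example that is a graph and is flat outside three thin ridges, so that infinitely many copies can be packed together.

We use Kirszbraun's theorem \cite{Kir}: a $1$-Lipschitz map from a subset of one Euclidean space to another extends to a $1$-Lipschitz map on the whole space.

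\begin{lemma}\label{lem:pinwheel}
There is a smooth function $u:\R^2\to\R$ with $\det D^2u\le0$ such that
\begin{enumerate}
\item the support of $u$ meets every vertical strip $[-R,R]\times\R$ in a bounded set;
\item the graph $s(p)=(p,u(p))$ over the disc of radius $6$ about $0$ has a competitor other than $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $\R^2$ with $\C$, take indices modulo $3$, and put
\[
 e_j=e^{2\pi ij/3},\qquad v_j=e^{-5\pi i/6}e_j,\qquad \tau=\tfrac1{10}.
\]
Then $v_{j+1}=v_j+\sqrt3\,e_j$. The plane is tiled by the triangle $T=v_0v_1v_2$ and the three sectors
\[
 S_j=v_j+[0,\infty)e_j+[0,\infty)e_{j-1}.
\]
The sector $S_j$ has angle $2\pi/3$, and its bisector has direction $iv_j$. Set
\[
 I_j=v_j+[0,\tau]e_j,\qquad \Gamma_j=v_j+[\tau,3]e_j,\qquad S_j'=\{q\in S_j:|q-v_j|\ge1\}.
\]

\emph{Step 1: A short map with three cuts.} We claim that
\begin{equation}\label{eq:turn}
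 |e^{i\tau}p-q|<|p-q|\qquad\text{for }p\in I_j,\ q\in S_j' .
\end{equation}
The inequality is equivalent to $\langle ie^{i\tau/2}p,q\rangle>0$. Write $q=v_j+Rw$ with $|w|=1$ and $R\geq1$. We have $\langle iv_j,v_j\rangle=0$, $\langle iv_j,w\rangle\ge\frac12$ and $|e^{i\tau/2}p-v_j|\le\frac32\tau$. So the inner product is at least $-\frac32\tau+R(\frac12-\frac32\tau)>0$.

Define $F(p)=e^{i\tau}p$ on $T$, which contains the segments $I_j$, and $F(q)=q$ on each $S_j'$. By \eqref{eq:turn} and Kirszbraun's theorem, $F|_{I_j\cup S_j'}$ extends to a $1$-Lipschitz map on $S_j$. The four pieces agree along their common boundaries outside $\Gamma=\Gamma_0\cup\Gamma_1\cup\Gamma_2$. They therefore define a locally $1$-Lipschitz map $F:\C\setminus\Gamma\to\C$, which is the identity for $|p|\ge2$. Put $V(p)=F(p)-p$. For $t\in(0,1]$, the map $F_t(p)=p+tV(p)$ is also locally $1$-Lipschitz.

\emph{Step 2: The ridges.} For each $j$, use the coordinates $p=v_j+(x+iy)e_j$. The rays $\{y=0,\ x\ge\tau/4\}$ are pairwise disjoint and have different directions. So for large $n$ the three convex regions $C_j=\{x-ny^2\ge\tau/4\}$ are pairwise disjoint. Choose a smooth convex function $h$ with $h=0$ on $(-\infty,\tau/4]$ and $h'=1$ on $[\tau/2,\infty)$. Put
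\[
 u=h(x-ny^2)\ \text{ on }C_j,\qquad u=0\ \text{ elsewhere}.
\]
Then $u$ is smooth, and $\det D^2u=-2nh'h''\le0$ on $C_j$. Property (a) holds because no $e_j$ is vertical.

Choose $\eta\in(0,1)$ with $n\eta^2\le\tau/4$. The rectangle $Q_j=\{3\tau/4\le x\le4,\ |y|\le\eta\}\subset C_j$ contains $\Gamma_j$ in its interior and lies in the open disc of radius $6$. Over $Q_j$, the graph is part of a parabolic cylinder of height $x-ny^2+\mathrm{const}$. The complete cylinder is isometric to the Euclidean plane. Let $d_j(p,q)$ be its intrinsic distance between $s(p)$ and $s(q)$. Then
\[
 m(p,q):=d_j(p,q)^2-|s(p)-s(q)|^2\ge0,
\]
with equality only if $p$ and $q$ have the same $y$-coordinate.

\emph{Step 3: The competitor.} Outside the interiors of the rectangles, put $f_t=(F_t,u)$. There $g_{f_t}\le g_s$ almost everywhere. We claim that for small $t>0$
\begin{equation}\label{eq:short}
 |f_t(p)-f_t(q)|\le d_j(p,q)\qquad\text{for all }p,q\in\partial Q_j .
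\end{equation}
If the segment $[p,q]$ misses $\Gamma_j$, then $|F_t(p)-F_t(q)|\le|p-q|$, and \eqref{eq:short} follows. The remaining pairs form a compact set, on which we use the identity
\[
 |f_t(p)-f_t(q)|^2-d_j(p,q)^2=-m(p,q)+2t\langle V(p)-V(q),p-q\rangle+t^2|V(p)-V(q)|^2 .
\]
On this set, $m$ vanishes only if $p$ and $q$ are the two points of $\partial Q_j$ with $y=0$. One of these lies in $I_j$ and the other in $S_j'$, so \eqref{eq:turn} gives $\langle V(p)-V(q),p-q\rangle<0$. Thus the coefficient of $t$ is uniformly negative near the zeros of $m$, while $m$ is uniformly positive elsewhere. This proves \eqref{eq:short}.

By Kirszbraun's theorem, $f_t$ extends over each $Q_j$ as a $1$-Lipschitz map for the flat metric $d_j$. The resulting map is Lipschitz, satisfies $g_{f_t}\le g_s$ almost everywhere, and equals $s$ for $|p|\geq6$. It differs from $s$ near the centre of $T$.
\end{proof}

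\begin{proof}[Proof of Theorem \ref{thm:three}]
A saddle immersion into $\R^3$ has $\rank\B\le1$. By Lemma \ref{lem:lowrank}, every non-empty open set contains a disc on which it is ruled or strictly saddle. So $\M(s)$ is dense by Theorem \ref{thm:classification}, and it is open by Lemma \ref{lem:competitor}(c).

For the example, we may assume $E\neq\emptyset$. Take a sequence $(x_k,y_k')$ in $(-1,1)\times E$ that accumulates at every point of this set. As $E$ is closed and nowhere dense, we can inductively choose pairwise disjoint closed intervals $J_k\subset(-1,1)\setminus E$ with midpoints $y_k$ satisfying $|y_k-y_k'|<1/k$. Let $u$ be the function from Lemma \ref{lem:pinwheel}, and put
\[
 \Phi_k(x,y)=\Big(k(x-x_k),\frac{y-y_k}{\mu_k}\Big),\qquad w_k=c_k\,u\circ\Phi_k,\qquad O_k=\{|\Phi_k|\le6\}.
\]
By Lemma \ref{lem:pinwheel}(a), we can choose $\mu_k\in(0,1/k)$ so small that both the ellipse $O_k$ and the support of $w_k|_{[-1,1]^2}$ lie in $\R\times J_k$. Then choose $c_k>0$ with $\|w_k\|_{C^k([-1,1]^2)}\le2^{-k}$. The function $w=\sum_kw_k$ is smooth on the square. At each point at most one summand has non-zero Hessian, so the graph of $w$ is saddle.

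Any closed disc in the open square that is centred at a point of $(-1,1)\times E$ contains some $O_k$ in its interior. Over $O_k$, the graph of $w$ is an affine image of the graph in Lemma \ref{lem:pinwheel}(b), up to an affine change of parameters. Lemma \ref{lem:competitor}(d) provides a non-trivial shortening deformation supported in $O_k$. Hence the graph of $w$ is not metric-minimising on this disc.
\end{proof}

\appendix
\section{Proofs for Section \ref{sec:prelim}}

\begin{proof}[Proof of Lemma \ref{lem:lowrank}]
If $II=0$, the tangent plane is constant, which proves (a). In case (b), the Codazzi equation says that $\nabla h$ is totally symmetric and that
\[
 h(Y,Z)\nabla_X^\perp\nu=h(X,Z)\nabla^\perp_Y\nu .
\]
Suppose that $h$ is non-degenerate. Given $X$, choose $Z\neq0$ with $h(X,Z)=0$ and $Y$ with $h(Y,Z)=1$. This gives $\nabla_X^\perp\nu=0$. All derivatives of $\partial_1s$, $\partial_2s$ and $\nu$ then lie in the span of these three vectors, so the span is constant.

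Suppose that $h$ has rank one, and let $(\xi,\eta)$ be a local orthonormal frame with $\xi\in\ker h$. Then
\[
 0=(\nabla_\eta h)(\xi,\xi)=(\nabla_\xi h)(\eta,\xi)=-h(\eta,\nabla_\xi\xi).
\]
Since $\nabla_\xi\xi$ is a multiple of $\eta$ and $h(\eta,\eta)\ne0$, we get $\nabla_\xi\xi=0$. Together with $II(\xi,\xi)=0$, this shows that $s$ is ruled.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:competitor}]
(a) A competitor satisfies $|f(p)-f(q)|\le\ell(s\circ[p,q])$. So it is Lipschitz, and $g_f\le g_s$ at its points of differentiability. Conversely, if $f$ is Lipschitz and $g_f\le g_s$ almost everywhere, then the same inequality holds for almost all pairs $p,q$ by Fubini's theorem, and for all pairs by continuity. Since $\ell(s\circ[p,q])=(1+o(1))|s(p)-s(q)|$ uniformly as $|p-q|\to0$, the length inequality follows for all curves.

(b) Let $s+Y$ be a competitor with $Y\ne0$. By \eqref{eq:expand} we have $2\E(Y)\le-g_Y$, and hence $g_{s+Y/2}\le g_s-\frac14g_Y$. So $s+Y/2$ is a competitor, and by Fubini's theorem it strictly shortens some segment. The converse is trivial.

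(c) A competitor on a smaller disc extends by $s$ to a competitor on $\D$. If $II^\nu_p$ is negative definite for a unit normal $\nu$ at $p\in D$, then $\langle s,\nu\rangle$ has a strict local maximum at $p$. Truncating this coordinate slightly below its maximum near $p$ gives a competitor different from $s$. Thus $s$ is saddle in $D$, and on $\D$ by continuity.

(d) Since $\langle\Psi\partial_is,\Psi^{-\top}\partial_jY\rangle=\langle\partial_is,\partial_jY\rangle$, we have
\[
 g_{\Psi s+t\Psi^{-\top}Y}-g_{\Psi s}=2t\,\E(Y)+t^2g_{\Psi^{-\top}Y}\le\big(-t+t^2\|\Psi^{-1}\|^2\big)g_Y ,
\]
which is non-positive for small $t>0$.
\end{proof}

\end{document}
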